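\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fp}{\mathbf{fp}}
\newcommand{\cfp}{\overline{\mathbf{fp}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[The topological type of the space of persistence modules]{The topological type of the space of multiparameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Gusel, and Scoccola showed that q-tame $n$-parameter persistence modules form a complete metric space under the interleaving distance.
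We determine the closure of the finitely presented modules in this space up to homeomorphism.
For every $n$ and every field, each connected component is homeomorphic to a Hilbert space, by a homeomorphism that carries the finitely presented modules onto the finitely supported vectors.
Over a countable field the space is therefore independent of $n$: multiparameter modules have a complete invariant with values in ordinary barcodes that is continuous and has a continuous inverse.
We also show that indecomposability, which is generic for $n\geq 2$, is not generic in families: there is a disc of modules all of whose small perturbations contain a decomposable module.
Finally, we show that the main theorem fails for the space of all q-tame modules, which is not locally simply connected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations and context}

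An $n$-parameter \emph{persistence module} is a functor from the poset $\R^n$ to vector spaces over a field $\kk$.
Such modules are compared by the \emph{interleaving distance} $d_I$ \cite{Les15}, and the stability theorems of topological data analysis say that various maps from data to modules are continuous for this distance.
This paper identifies the topological space in which these maps take their values.

\subsection*{The space of persistence modules}
Bauer, Gusel, and Scoccola \cite{BGS26}, extending the one-parameter theory of \cite{CCS16}, proved three facts about the observable category of q-tame modules.
\begin{itemize}
\item[(P1)] Each object is an essentially unique direct sum of objects with local endomorphism rings.
\item[(P2)] Objects at interleaving distance zero are isomorphic.
\item[(P3)] The resulting extended metric space $\M_n$ is complete.
\end{itemize}
The part of $\M_n$ that can be approximated from finite data is the closure $\cfp_n$ of the set $\fp_n$ of finitely presented modules.
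It is denoted $\mathbf{bg}_n$ in \cite{BGS26}; we use only its definition as a closure.
It contains the sublevel set persistent homology of every continuous $\R^n$-valued function on a finite simplicial complex.

\subsection*{One parameter and several parameters}
For $n=1$ the points of $\cfp_n$ are barcodes and $d_I$ is the bottleneck distance \cite{CSGO16}.
For $n\geq 2$ there is no comparable description.
The classification of modules is wild, there is no complete discrete invariant \cite{CZ09}, and the indecomposables are dense and even generic \cite{BS25,BGS26}.
The space is assembled from the solutions of wild classification problems, along strata where automorphism groups jump, so one might expect its topology to be singular and to depend on $n$.
As far as we know, it was open whether $\cfp_n$ is locally contractible, whether continuous families of modules can always be extended, and whether the number of parameters can be read off from the topology.

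\subsection{Contributions}

The \emph{rank} of a module $V$ is the dimension of $V_\infty=\operatorname{colim}V$.
We write $\fp_n^r\subseteq\cfp_n^r$ for the subspaces of modules of rank $r$.
For an infinite cardinal $\kappa$, let $\ell^2(\kappa)$ be the real Hilbert space with an orthonormal basis of cardinality $\kappa$, and let $\ell^2_f(\kappa)$ be the linear span of that basis.

\begin{theorem}\label{thm:main}
Let $n\geq 1$ and let $\kk$ be any field.
Put $\kappa=\aleph_0$ if $n=1$, and $\kappa=\max(|\kk|,\aleph_0)$ if $n\geq 2$.
The connected components of $\cfp_n$ are the spaces $\cfp_n^r$ for $r\geq 0$, and for each $r$ there is a homeomorphism of pairs
\[
\bigl(\cfp_n^r,\ \fp_n^r\bigr)\;\cong\;\bigl(\ell^2(\kappa),\ \ell^2_f(\kappa)\bigr).
\]
\end{theorem}

Thus the space has no topological singularities, and it retains a single cardinal from the data $(n,\kk)$.

\begin{corollary}\label{cor:main}
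Let $n\geq 1$ and $r\geq 0$.
\begin{enumerate}
\item If $\kk$ is countable, there is a rank-preserving homeomorphism $\cfp_n\to\cfp_1$ that maps the finitely presented modules onto the finite barcodes.
\item Every continuous map from a closed subset of a metrizable space to $\cfp_n^r$ extends continuously to the whole space. The same holds for $\fp_n^r$.
\item There are weighted means of finitely many modules in $\cfp_n^r$ that are continuous in the modules and the weights, are symmetric, ignore terms of weight zero, return $V$ when all terms equal $V$, and preserve finite presentability.
\end{enumerate}
\end{corollary}

The main construction behind Theorem~\ref{thm:main} is a \emph{continuous} discretization.
The usual way to approximate a module by a finitely presented one is to restrict it to a grid, and this operation is discontinuous.
In Theorem~\ref{thm:discretization} we give explicit Lipschitz maps $\Phi_u:\cfp_n\to\fp_n$ that converge to the identity as $u\to\infty$.
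They sample a smoothed module along finitely many short diagonal segments instead of at finitely many points.

Our second result concerns the position of the indecomposables.
They are generic for $n\geq 2$, so Theorem~\ref{thm:main} suggests that every family of modules can be pushed into them.
This is false already for two-dimensional families.

\begin{theorem}\label{thm:families}
Let $n\geq 2$, let $\kk$ be any field, and let $D$ be the closed $2$-disc.
There are $\varepsilon>0$ and a continuous map $f:D\to\fp_n$, with $f(z)$ indecomposable for all $z$ other than the centre, such that the following hold.
\begin{enumerate}
\item Every continuous $g:D\to\cfp_n$ with $d_I(f(z),g(z))<\varepsilon$ for all $z$ takes a decomposable value.
\item There is no compact space $Y$, degree $i$, and continuous family $F:D\to C(Y,\R^n)$ whose sublevel set persistent homology satisfies $d_I(f(z),H_i(F_z))<\varepsilon$ for all $z$.
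\end{enumerate}
\end{theorem}

By (1), decomposability can be stable in a family, although it is unstable for a single module.
By (2), persistent homology has no continuous right inverse, even approximately.
We do not decide whether families that do come from functions can be perturbed into the indecomposables.

The last result shows that Theorem~\ref{thm:main} cannot be strengthened in two natural directions.

\begin{proposition}\label{prop:sharp}
Let $n\geq 1$.
The space $\M_n$ of all q-tame modules is not locally simply connected.
No homeomorphism from $\cfp_n^r$ to a Hilbert space is uniformly continuous in both directions.
\end{proposition}

The homeomorphisms of Theorem~\ref{thm:main} come from recognition theorems, and we make no claim that they are computable.

\subsection{Related work}
The closest earlier work is \cite{BGS26}, which proves completeness of $\M_n$ and decides when $\cfp_n$ is separable.
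Theorem~\ref{thm:main} uses only (P3) from that paper, while Theorem~\ref{thm:families} also uses (P1) and (P2).
Bubenik and Vergili \cite{BV18} studied the general topology of spaces of one-parameter modules.
Zarichnyi, Savchenko, and Kiosak \cite{ZSK19} identified the space of finite persistence diagrams with $\R^\infty$ for a different topology, of direct limit type.
We know of no earlier determination of the homeomorphism type for the interleaving topology, even for $n=1$.
Bubenik, de Silva, and Nanda \cite{BSN17} extend $1$-Lipschitz families of modules under a coherence hypothesis on the interleavings.
Corollary~\ref{cor:main}(2) needs no such hypothesis, but gives only continuity.

The overall strategy is classical in infinite-dimensional topology, where it is applied for instance to hyperspaces of finite sets \cite{CN85}.
It rests on theorems of Hanner, Haver, Toru\'nczyk, and West, which we recall in Section~\ref{sec:topology}.
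That a module on a grid can be recovered from any sufficiently close module (Lemma~\ref{lem:deep}) is an idea present in \cite{Les15,BS25}.
The inverse limit argument in Lemma~\ref{lem:rigid} is a linear version of the one used for (P2) in \cite{BGS26}.
The obstruction in Theorem~\ref{thm:families} is a holonomy with values in automorphisms of a module.
It differs from the monodromy of \cite{CEF13}, which permutes points of persistence diagrams.

\section{Preliminaries}

We fix $\kk$ and $n$, and write $d=d_I$.
For $x\in\R^n$ and $\delta\in\R$, the point $x+\delta$ is obtained by adding $\delta$ to all coordinates, and $m(x)=\min_i x_i$.
The shift of a module is $V[\delta](x)=V(x+\delta)$.
A \emph{$\delta$-interleaving} is a pair of morphisms $V\to W[\delta]$ and $W\to V[\delta]$ whose two composites are given by structure maps, and $d(V,W)$ is the infimum of the $\delta$ for which one exists.
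A module is \emph{q-tame} if $V(x)\to V(x+\delta)$ has finite rank for all $x$ and all $\delta>0$.
We identify modules at distance zero when we regard them as points of $\M_n$.

Let $\mathsf P_p$ be the indicator module of $\{x:x\geq p\}$.
A module is \emph{finitely presented} if it is the cokernel of a map between finite sums of modules $\mathsf P_p$; the points $p$ that occur are the \emph{grades} of the presentation.
Any limit of finitely presented modules is q-tame.

A morphism $V\to W[\delta]$ induces a linear map $V_\infty\to W_\infty$, compatibly with composition, and an interleaving induces mutually inverse isomorphisms.
So modules of different ranks are at infinite distance, and every module in $\cfp_n$ has finite rank.

\subsection{Reparametrization and Smoothing}

Adjoin to $\R^n$ a least element $-\infty$ and a greatest element $+\infty$, both fixed by shifts.
Extend each module by $V(-\infty)=0$ and $V(+\infty)=V_\infty$.
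A monotone map $a:\R^n\to\R^n\cup\{\pm\infty\}$ then defines an exact functor $a^*V=V\circ a$.
For $\tau>0$ we call $a$ \emph{$\tau$-expanding} if
\[
a(x)+\tau\delta\leq a(x+\delta)\qquad\text{for all $x$ and all $\delta\geq 0$.}
\]
The \emph{smoothing} of $V$ by $s\geq 0$ is $S_sV(x)=\im(V(x)\to V(x+s))$.
It preserves rank and finite presentability.
For a downset $L\subseteq\R^n$, let $V|_L$ be the quotient of $V$ that equals $V$ on $L$ and vanishes elsewhere.

\begin{lemma}\label{lem:basic}
Let $a,b$ be monotone maps as above.
\begin{enumerate}
\item If $a(x)\leq b(x+\delta)$ and $b(x)\leq a(x+\delta)$ for all $x$, then $d(a^*V,b^*V)\leq\delta$.
\item If $a$ is $\tau$-expanding, then $d(a^*V,a^*W)\leq d(V,W)/\tau$.
\item We have $d(S_sV,S_sW)\leq d(V,W)$ and $d(S_sV,S_tV)\leq|s-t|$.
\item We have $d(V|_L,W|_L)\leq d(V,W)$ and $d(V\oplus V',W\oplus W')\leq\max(d(V,W),d(V',W'))$.
\end{enumerate}
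\end{lemma}

\begin{proof}
In (1), structure maps of $V$ form the interleaving.
In (2), a $\delta$-interleaving gives maps
\[
V(a(x))\to W(a(x)+\delta)\to W(a(x+\delta/\tau))
\]
and symmetrically, and their composites are structure maps.
Interleavings pass to images, to the quotients $V|_L$, and to sums, which gives (4) and the first part of (3).
Finally, $V\to S_sV\to(S_sV)[s]$ and $S_sV\hookrightarrow V[s]$ form an $s$-interleaving, and $S_t=S_{t-s}S_s$ for $t\geq s$.
\end{proof}

We often use that a Lipschitz operation which preserves $\fp_n$ also preserves $\cfp_n$.

\subsection{Modules on Grids}

A closed discrete set $\Gamma\subseteq\R$ cuts $\R$ into intervals, where each point of $\Gamma$ belongs to the interval on its right.
Products of $n$ such intervals are the \emph{cells} of $\Gamma$.
A module is \emph{$\Gamma$-constant} if $V(x)\to V(y)$ is invertible whenever $x\leq y$ lie in the same cell.
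A pointwise finite-dimensional module is finitely presented if and only if, for some finite $\Gamma$, it is $\Gamma$-constant and vanishes on the cells that are unbounded below; see \cite{BS25}.

\begin{lemma}\label{lem:deep}
Let $V$ be $\Gamma$-constant and let $W$ be $\delta$-interleaved with $V$.
Call $y$ \emph{deep} if $y-\delta$ and $y+3\delta$ lie in the same cell.
Then $S_{2\delta}W(y)\cong V(y+\delta)$, naturally in the deep point $y$.
\end{lemma}

\begin{proof}
Consider the interleaving maps
\[
V(y-\delta)\to W(y)\to V(y+\delta)\to W(y+2\delta)\to V(y+3\delta).
\]
The first two compose to an isomorphism, and so do the last two.
Hence the second map is surjective and the third is injective.
Their composite is the structure map of $W$.
\end{proof}

\subsection{Results from Infinite-Dimensional Topology}\label{sec:topology}

We abbreviate absolute retract and absolute neighbourhood retract, for metrizable spaces, by AR and ANR.
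A contractible ANR is an AR.
A subset $A\subseteq X$ is \emph{homotopy dense} if there is a homotopy $h_t:X\to X$ with $h_0=\mathrm{id}$ and $h_t(X)\subseteq A$ for $t>0$.
A family of subsets is \emph{discrete} if every point has a neighbourhood meeting at most one member.
Two maps are \emph{$\mathcal U$-close}, for an open cover $\mathcal U$, if their values at each point lie in a common member of $\mathcal U$.
We use the following four results.

\begin{theorem}[Haver \cite{Hav73}, Addis--Gresham \cite{AG78,Gre80}]\label{thm:haver}
A locally contractible metrizable space that is a countable union of closed finite-dimensional subsets is an ANR.
\end{theorem}

\begin{theorem}[Hanner \cite{Han51}; see {\cite[Section 6.6]{Sak13}}]\label{thm:hanner}
If a homotopy dense subset of a metrizable space $X$ is an ANR, then $X$ is an ANR.
\end{theorem}

\begin{theorem}[Toru\'nczyk \cite{Tor81,Tor85}]\label{thm:torunczyk}
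Let $X$ be a completely metrizable AR of infinite weight $\kappa$.
Suppose that for every open cover $\mathcal U$ there are $\kappa$ continuous maps $g_\alpha:X\to X$, each $\mathcal U$-close to the identity, whose images form a discrete family.
Then $X$ is homeomorphic to $\ell^2(\kappa)$.
\end{theorem}

This is a special case of Toru\'nczyk's criterion.
The criterion asks for discrete approximations of maps defined on a disjoint union of $\kappa$ cubes, or of countably many polyhedra.
These are obtained by composing with a different $g_\alpha$ on each piece.

\begin{theorem}[West \cite{Wes70}]\label{thm:west}
Let $X$ be a metric space homeomorphic to $\ell^2(\kappa)$.
Let $A\subseteq X$ be a countable union of closed, locally compact, finite-dimensional subsets of $X$.
Suppose that for every finite-dimensional compact $C\subseteq X$, every compact $C_0\subseteq C\cap A$, and every $\varepsilon>0$, there is an embedding $C\to A$ that fixes $C_0$ pointwise and moves points by less than $\varepsilon$.
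Then $(X,A)\cong(\ell^2(\kappa),\ell^2_f(\kappa))$.
\end{theorem}

\section{Algebraic Constructions: Finite Presentations}

In this section we show that $\fp_n$ is homotopy dense in $\cfp_n$, and that it is a countable union of finite-dimensional pieces.

\subsection{Truncation}

Clamping each coordinate to a fixed interval can stretch a thin feature of a module into a large one.
We avoid this by clamping relative to the smallest coordinate.
For $0\leq u<\infty$ define
\[
c_u(x)=
\begin{cases}
-\infty & \text{if } m(x)<-u,\\
\bigl(\min(x_i,\,m(x)+u)\bigr)_{i=1}^n & \text{if } -u\leq m(x)<u,\\
+\infty & \text{if } m(x)\geq u,
\end{cases}
\]
and let $c_\infty$ be the identity.
Directly from the definition, $c_u$ is monotone and $1$-expanding, and
\begin{equation}\label{eq:cu}
c_u(x)\leq c_v(x+|u-v|)\qquad\text{for finite $u$ and $v$.}
\end{equation}

\begin{proposition}\label{prop:truncation}
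The assignment $(V,u)\mapsto c_u^*V$ is a continuous map $\cfp_n^r\times[0,\infty]\to\cfp_n^r$, and $c_0^*V\cong\mathsf P_0^{\oplus r}$.
If $W$ has a finite presentation with grades in $[-u/2,u/2]^n$, where $u>0$, then
\begin{equation}\label{eq:trunc}
d(c_u^*V,V)\leq 2\,d(V,W).
\end{equation}
In particular, the spaces $\cfp_n^r$ are contractible and are the connected components of $\cfp_n$.
\end{proposition}

\begin{proof}
For finite $u$, the set $\{x:c_u(x)\geq p\}$ is the union of two closed upper orthants.
So $c_u^*\mathsf P_p$ is finitely presented, and by exactness $c_u^*$ preserves $\fp_n$.
It also preserves rank.
By Lemma~\ref{lem:basic} and \eqref{eq:cu}, the module $c_u^*V$ is $1$-Lipschitz in $V$ and in $u<\infty$.
The formula for $c_0^*V$ is immediate.

If $p\in[-u/2,u/2]^n$, then $c_u(x)\geq p$ holds if and only if $x\geq p$.
Hence $c_u^*W\cong W$, and \eqref{eq:trunc} follows from the triangle inequality.
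Since $W$ can be taken arbitrarily close to $V$, this gives continuity at $u=\infty$.
The last assertion follows because different ranks are at infinite distance.
\end{proof}

\subsection{A Continuous Discretization}

For $1\leq u<\infty$ let $\rho_u(t)=\lfloor ut\rfloor/u$, applied to vectors coordinatewise.
Define
\[
a_u(x)=\rho_u(c_u(x))+u^{-2}\,m(x)\qquad\text{if $c_u(x)$ is finite,}
\]
and $a_u(x)=c_u(x)$ otherwise.
The map $a_u$ is monotone, and the second summand makes it $u^{-2}$-expanding.
Put
\[
\Phi_uV=a_u^*\,S_{1/u}V,\qquad \Phi_\infty V=V .
\]
Note that $\Phi_uV$ has the same rank as $V$ and vanishes where $m(x)<-u$.

\begin{theorem}\label{thm:discretization}
The map $\Phi:\cfp_n\times[1,\infty]\to\cfp_n$ is continuous.
For finite $u$, the map $\Phi_u$ is $u^2$-Lipschitz and takes values in $\fp_n$.
In particular, $\fp_n^r$ is homotopy dense in $\cfp_n^r$.
\end{theorem}

\begin{proof}
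The Lipschitz bound follows from Lemma~\ref{lem:basic}.

\emph{Finite presentability.}
Let $s=1/u$ and $W=S_sV$, which is pointwise finite-dimensional.
We first show that $W$ has only finitely many jumps along any compact diagonal segment.
It suffices to treat points $y=y_0+t$ with $0\leq t\leq s/3$.
The space
\[
E=\im\bigl(V(y_0+s/3)\to V(y_0+2s/3)\bigr)
\]
is finite-dimensional.
Let $I_t\subseteq E$ be the image of $V(y)$, and let $N_t\subseteq E$ be the kernel of $E\to V(y+s)$.
Then $W(y)\cong I_t/(I_t\cap N_t)$, naturally in $t$.
Both subspaces increase with $t$, so they change only finitely often.

Let $\Gamma$ consist of $-u$, $u$, $2u$, the jumps of $\rho_u$ in $[-u,2u]$, and the jumps of $t\mapsto\rho_u(t+u)$ in $[-u,u]$.
On the interior of a cell of $\Gamma$, the value $m(x)$ stays in one component of $\R\setminus\Gamma$.
If this component lies in $(-u,u)$, then each coordinate
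\[
\rho_u(c_u(x))_i=\min\bigl(\rho_u(x_i),\,\rho_u(m(x)+u)\bigr)
\]
is constant there.
So $\Phi_uV(x)=W(p+u^{-2}m(x))$ on that open cell, for one of finitely many points $p$.
On the other open cells $\Phi_uV$ is $0$ or $W_\infty$.

Add to $\Gamma$ the finitely many jumps of the modules $t\mapsto W(p+u^{-2}t)$ on $[-u,u]$.
Now all structure maps of $\Phi_uV$ within an open cell are invertible.
Hence the module $x\mapsto\lim_{\eta\downarrow0}\Phi_uV(x+\eta)$ is $\Gamma$-constant and finitely presented.
It is at distance zero from $\Phi_uV$.

\emph{Continuity for finite $u$.}
Let $u,v\in[1,L]$ and $\delta=|u-v|$.
We claim that
\begin{equation}\label{eq:au}
a_u(x)\leq a_v(x+7L^3\delta).
\end{equation}
Put $x'=x+(1+2L)\delta$.
By \eqref{eq:cu} and expansion, $c_v(x')\geq c_u(x)+2L\delta$.
If either side is infinite, \eqref{eq:au} follows.
Otherwise let $t$ and $t'$ be corresponding coordinates of $c_u(x)$ and $c_v(x')$.
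Since $|t|\leq2L$, we have $vt'\geq vt+2L\delta\geq ut$, and therefore
\[
\rho_v(t')\geq\lfloor ut\rfloor/v\geq\rho_u(t)-2L\delta .
\]
Also $v^{-2}m(x')\geq u^{-2}m(x)-2L\delta$, because $|m(x)|\leq L$.
Thus $a_v(x')\geq a_u(x)-4L\delta$.
As $a_v$ is $L^{-2}$-expanding, $a_v(x'+4L^3\delta)\geq a_u(x)$, which proves \eqref{eq:au}.
By Lemma~\ref{lem:basic}, $d(\Phi_uV,\Phi_vV)\leq(7L^3+L^2)\delta$.

\emph{Continuity at $u=\infty$.}
The finite values of $a_u$ and $c_u$ differ by at most $2/u$ in each coordinate, and $c_u$ is $1$-expanding.
So Lemma~\ref{lem:basic}(1) applies to $a_u$ and $c_u$ with $\delta=2/u$.
Together with Lemma~\ref{lem:basic}(2), (3) and \eqref{eq:trunc}, this gives
\[
d(\Phi_uV,V)\leq 3/u+2\,d(V,V')
\]
for all $V$, whenever $V'$ has a finite presentation with grades in $[-u/2,u/2]^n$.
Given $V_0\in\cfp_n$, choose $V'$ close to $V_0$.
The right side is then small for all large $u$ and all $V$ near $V_0$.
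\end{proof}

\begin{corollary}\label{cor:control}
Let $Z\subseteq\cfp_n$ and let $\varepsilon:Z\to(0,\infty)$ be continuous.
There is a continuous function $u:Z\to[1,\infty)$ with $d(\Phi_{u(V)}V,V)<\varepsilon(V)/2$ for all $V\in Z$.
\end{corollary}

\begin{proof}
Cover $Z$ by open sets $U_i$, with constants $u_i\geq1$, such that $d(\Phi_uV,V)<\varepsilon(V)/2$ for $V\in U_i$ and $u\geq u_i$.
Put $u=\sum_i\psi_iu_i$ for a subordinate partition of unity.
For each $V$ there is an $i$ with $V\in U_i$ and $u(V)\geq u_i$.
\end{proof}

\subsection{A Stratification}

A real number $t$ is a \emph{break} of a finitely presented module $V$ if there are an index $i$ and a point $x$ with $x_i=t$ such that $V(x-\eta e_i)\to V(x)$ is not invertible for all small $\eta>0$.
There are finitely many breaks $t_1<\dots<t_k$, and $V$ is constant on their cells.

For an increasing tuple $t'=(t'_1,\dots,t'_k)$, let $V^{t'}$ be the module obtained by moving each $t_j$ to $t'_j$, keeping the vector spaces on the cells and the maps between them.
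Its breaks are the $t'_j$, and its structure maps give
\begin{equation}\label{eq:move}
d(V^{t'},V^{t''})\leq\|t'-t''\|_\infty .
\end{equation}

\begin{lemma}\label{lem:chart}
Let $V$ and $W$ be finitely presented and $\delta$-interleaved.
Suppose that the $k$ breaks of $V$ are at least $\gamma$ apart and that $0<\delta\leq\gamma/20$.
Then each break of $V$ is within $4\delta$ of a break of $W$.
If $W$ also has exactly $k$ breaks, forming the tuple $t'$, then $W\cong V^{t'}$.
\end{lemma}

\begin{proof}
Let $G=\{t_1+\gamma/2,\dots,t_k+\gamma/2\}$, and let $t$ be a break of $V$ in direction $i$.
There are points $y\leq y'$ with $y_i=t-4\delta$, $y'_i=t+\delta$, and $y_l=y'_l\in G$ for $l\neq i$, such that $V(y)\to V(y')$ is not invertible.
Both points are deep, so $S_{2\delta}W(y)\to S_{2\delta}W(y')$ is not invertible by Lemma~\ref{lem:deep}.
Hence one of $W(y)\to W(y')$ and $W(y+2\delta)\to W(y'+2\delta)$ is not invertible.
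So $W$ has a break in $[t-4\delta,t+4\delta]$.

These $k$ intervals are disjoint.
If $W$ has exactly $k$ breaks, it follows that $|t'_j-t_j|\leq\gamma/5$ for all $j$.
For $y\in G^n$, the points $y$ and $y+2\delta$ then lie in the cell of $t'$ that corresponds to the cell of $t$ containing $y$.
Thus $W(y)\cong S_{2\delta}W(y)\cong V(y)$, naturally in $y\in G^n$.
Both modules vanish on the cells that do not meet $G^n$, so $W\cong V^{t'}$.
\end{proof}

Letting $\delta\to0$, we see that the set of breaks depends only on the point of $\fp_n$.

\begin{proposition}\label{prop:strata}
The set $\fp_n$ is a countable union of closed, locally compact, finite-dimensional subsets of $\cfp_n$.
\end{proposition}

\begin{proof}
For integers $k\geq0$ and $j\geq1$, let $\Delta$ be the compact polytope of increasing $k$-tuples in $[-j,j]$ with gaps at least $1/j$.
Let $Z_{k,j}$ be the set of finitely presented modules whose tuple of breaks lies in $\Delta$.
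These sets cover $\fp_n$.

For $V\in Z_{k,j}$, the map $t\mapsto V^t$ is a continuous injection on $\Delta$, so its image is homeomorphic to $\Delta$.
By Lemma~\ref{lem:chart}, two such images are either equal or at distance at least $1/(20j)$.
Thus $Z_{k,j}$ is a uniformly separated union of copies of $\Delta$.
It is therefore closed, locally compact, and of dimension at most $k$.
\end{proof}

\section{Metric Constructions: Recognizing Hilbert Space}

\subsection{Local Contractibility}

Modules close to a given one come with no preferred interleavings, so we cannot contract a ball by interpolation.
Instead we apply one reparametrization to all modules in the ball.
It magnifies a small central part of each cell until it fills that cell.

\begin{proposition}\label{prop:lc}
The space $\fp_n$ is locally contractible.
\end{proposition}

\begin{proof}
Let $V$ be finitely presented and let $\varepsilon>0$.
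Choose a set $\Gamma\subseteq\R$, unbounded in both directions and containing the breaks of $V$, whose consecutive gaps lie in $[\gamma,\varepsilon]$ for some $\gamma>0$.
Let $\rho$ round each coordinate down to $\Gamma$.
Put $\delta=\gamma/10$ and $\theta_1=1-\gamma/(8\varepsilon)$, and define
\[
b_\theta(x)=(1-\theta)x+\theta\bigl(\rho(x)+\gamma/2\bigr)\qquad(0\leq\theta\leq\theta_1).
\]
These maps are monotone and $(1-\theta_1)$-expanding, and $\|b_\theta-b_{\theta'}\|_\infty\leq\varepsilon|\theta-\theta'|$.
Each $b_\theta$ acts on the coordinates by an increasing right-continuous function that is unbounded in both directions, so $b_\theta^*$ preserves $\fp_n$.
By Lemma~\ref{lem:basic}, the map $(W,\theta)\mapsto b_\theta^*W$ is continuous on $\cfp_n\times[0,\theta_1]$, and $d(b_\theta^*W,W)\leq\varepsilon$.

Let $B$ be the open ball of radius $\delta$ about $V$ in $\fp_n$.
Deform $W\in B$ first through $S_sW$ for $0\leq s\leq2\delta$, and then through $b_\theta^*S_{2\delta}W$ for $0\leq\theta\leq\theta_1$.
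This homotopy stays in $\fp_n$ and within $3\delta+\varepsilon\leq2\varepsilon$ of $V$.

All coordinates of $b_{\theta_1}(x)-\rho(x)$ lie in $[7\gamma/16,\,5\gamma/8]$.
Hence $b_{\theta_1}(x)$ is a deep point of the cell of $x$.
By Lemma~\ref{lem:deep},
\[
\bigl(b_{\theta_1}^*S_{2\delta}W\bigr)(x)\cong V\bigl(b_{\theta_1}(x)+\delta\bigr)\cong V(\rho(x))\cong V(x),
\]
naturally in $x$.
So the homotopy ends at the constant map with value $V$.
\end{proof}

\begin{corollary}\label{cor:ar}
Each $\cfp_n^r$ is a completely metrizable AR.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:strata} and~\ref{prop:lc} and Theorem~\ref{thm:haver}, the space $\fp_n^r$ is an ANR.
By Theorems~\ref{thm:discretization} and~\ref{thm:hanner}, so is $\cfp_n^r$.
It is contractible by Proposition~\ref{prop:truncation}, and complete by (P3).
\end{proof}

\subsection{Labels}

To verify the remaining hypotheses of Theorems~\ref{thm:torunczyk} and~\ref{thm:west}, we write information into a module by a small perturbation, in such a way that it can be read back.

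\begin{definition}
A \emph{label} is a finitely presented module $T$ that is supported in $[0,1)^n$ and has the indicator module of $[0,1)^n$ as a direct summand.
For $u\geq1$ and $0<s\leq1/2$ we put
\[
T_{u,s}(x)=T\bigl((x+u+1)/s\bigr),
\]
which is supported on the cube $[-u-1,-u-1+s)^n$.
\end{definition}

The breaks of a label lie in $[0,1]$.
By rescaling and by \eqref{eq:move},
\begin{equation}\label{eq:labels}
\begin{gathered}
d(T_{u,s},0)\leq s,\qquad d(T_{u,s},T'_{u,s})=s\,d(T,T'),\\
d(T_{u,s},T_{u',s'})\leq|u-u'|+|s-s'| .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:many}
There is a set $\mathcal T$ of $\kappa$ labels at pairwise distance at least $1/32$.
\end{lemma}

\begin{proof}
Consider labels that are $\frac18\mathbb Z$-constant.
Suppose that two of them are $\delta$-interleaved with $4\delta<1/8$.
Lemma~\ref{lem:deep}, applied at the points of $\frac18\mathbb Z^n+\delta$, shows that they are isomorphic.
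So it suffices to find $\kappa$ isomorphism classes.

Direct sums of copies of the indicator module of $[0,1)^n$ give $\aleph_0$ classes.
Now let $n\geq2$ and $\lambda\in\kk\setminus\{0,1\}$, and fix four pairwise incomparable points of $\frac18\mathbb Z^n\cap[0,1)^n$.
Take the submodule of the constant module $\kk^2$ generated by $(1,0)$, $(0,1)$, $(1,1)$, $(1,\lambda)$ at these points.
Restrict it to the downset $(-\infty,1)^n$ and add the indicator module of $[0,1)^n$.
Different $\lambda$ give different cross-ratios, and hence non-isomorphic labels by the Krull--Schmidt theorem.
\end{proof}

\begin{lemma}\label{lem:decode}
Let $T^j$ and $T'^j$ be labels and let $V_j,V'_j\in\cfp_n$.
Suppose that the sequences
\[
W_j=\Phi_{u_j}V_j\oplus T^j_{u_j,s_j}\qquad\text{and}\qquad W'_j=\Phi_{u'_j}V'_j\oplus T'^j_{u'_j,s'_j}
\]
converge to the same point of $\cfp_n$, and that $s_j,s'_j\geq s_0>0$.
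Then $d(T^j,T'^j)\to0$.
\end{lemma}

\begin{proof}
There is a finitely presented $W$ that is $(s_0/4)$-interleaved with $W_j$ for all large $j$.
Let $x_j$ be the lower corner of the cube supporting the label of $W_j$.
The map $W_j(x_j)\to W_j(x_j+s_0/2)$ is nonzero and factors through $W(x_j+s_0/4)$.
The support of $W$ is bounded below, so the $u_j$ are bounded, and likewise the $u'_j$.
It therefore suffices to prove the claim along subsequences on which $u_j,s_j,u'_j,s'_j$ converge, say to $u,s,u',s'$.

Choose $\delta_j$-interleavings between $W_j$ and $W'_j$ with $\delta_j\to0$.
Let $t\in(-u-1,-u-1+s)$ and $x=(t,\dots,t)$.
For large $j$ the map $W_j(x-\delta_j)\to W_j(x+\delta_j)$ is nonzero, so $W'_j(x)\neq0$.
Since $\Phi_{u'_j}V'_j$ vanishes where $m(x)<-u'_j$, we obtain
\[
(-u-1,\,-u-1+s)\;\subseteq\;[-u'-1,\,-u'-1+s']\cup[-u',\infty).
\]
Thus $u\leq u'$, and by symmetry $u=u'$.
As $s\leq1/2$, the same inclusion now gives $s\leq s'$, and by symmetry $s=s'$.

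Restrict to the downset $\{x:m(x)<-u-1/4\}$.
For large $j$ this removes the first summands of $W_j$ and $W'_j$ and leaves the second summands unchanged.
By Lemma~\ref{lem:basic}(4), the second summands are at distance at most $\delta_j$.
Now \eqref{eq:labels} gives $s\,d(T^j,T'^j)\to0$.
\end{proof}

\subsection{Proof of the Main Theorem}

Fix $r$ and put $X=\cfp_n^r$.

\begin{proposition}\label{prop:hilbert}
The space $X$ is homeomorphic to $\ell^2(\kappa)$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be an open cover of $X$.
The function
\[
\varepsilon(V)=\tfrac12\min\Bigl(1,\ \sup_{U\in\mathcal U}d(V,X\setminus U)\Bigr)
\]
is positive and $1$-Lipschitz, and the ball of radius $\varepsilon(V)$ about $V$ lies in a member of $\mathcal U$.
Let $u$ be given by Corollary~\ref{cor:control}, and put $s(V)=\varepsilon(V)/2$.
For $T\in\mathcal T$ define
\[
g_T(V)=\Phi_{u(V)}V\oplus T_{u(V),s(V)} .
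\]
By Theorem~\ref{thm:discretization} and \eqref{eq:labels}, the map $g_T:X\to X$ is continuous and $d(g_T(V),V)<\varepsilon(V)$.
So $g_T$ is $\mathcal U$-close to the identity.

Suppose that the family of images is not discrete at $W\in X$.
Then there are $T^j\neq T'^j$ in $\mathcal T$ and $V_j,V'_j\in X$ with $g_{T^j}(V_j)\to W$ and $g_{T'^j}(V'_j)\to W$.
We have
\[
\varepsilon(W)\leq\varepsilon(V_j)+d(V_j,W)\leq2\varepsilon(V_j)+o(1),
\]
so the $s(V_j)$ are bounded away from zero, and likewise the $s(V'_j)$.
Lemma~\ref{lem:decode} gives $d(T^j,T'^j)\to0$, which contradicts Lemma~\ref{lem:many}.

The existence of this discrete family shows that $X$ has weight at least $\kappa$.
Finitely presented modules with rational breaks are dense by \eqref{eq:move}.
They form at most $\max(|\kk|,\aleph_0)$ isomorphism classes, and only countably many when $n=1$, by the barcode decomposition.
So $X$ has weight $\kappa$.
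Corollary~\ref{cor:ar} and Theorem~\ref{thm:torunczyk} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:truncation}, \ref{prop:strata}, and~\ref{prop:hilbert}, it remains to verify the embedding condition of Theorem~\ref{thm:west} for $A=\fp_n^r$.
Let $C_0\subseteq C$ and $\varepsilon_0>0$ be as in that condition, and choose an embedding $y:C\to[0,1]^k$.

For $V\in C$, let $T^V$ be the direct sum of the indicator modules of $[0,1)^n$ and of the cubes
\[
\Bigl[0,\ \frac{2i-1+y_i(V)}{2k+1}\Bigr)^n\qquad(1\leq i\leq k).
\]
This label depends continuously on $V$, and its breaks determine $V$.

On $C\setminus C_0$ put $\varepsilon(V)=\min(1,\varepsilon_0,d(V,C_0))$ and $s=\varepsilon/2$, and take $u$ from Corollary~\ref{cor:control}.
Define $h(V)=V$ for $V\in C_0$, and
\[
h(V)=\Phi_{u(V)}V\oplus T^V_{u(V),s(V)}\qquad\text{for }V\in C\setminus C_0 .
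\]
Then $h$ takes values in $\fp_n^r$, and $d(h(V),V)<\varepsilon(V)$ on $C\setminus C_0$.
Hence $h$ is continuous, moves points by less than $\varepsilon_0$, and maps $C\setminus C_0$ into the complement of $C_0$.
If $h(V)=h(V')$ for $V,V'\notin C_0$, then Lemma~\ref{lem:decode}, applied to constant sequences, gives $d(T^V,T^{V'})=0$, so $V=V'$.
Thus $h$ is a continuous injection of a compact space, and so an embedding.
\end{proof}

\section{Applications}

\subsection{Complete Invariants, Extensions, and Means}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\kk$ is countable, then $\kappa=\aleph_0$ for every $n$, and (1) follows by composing homeomorphisms on each component.
Statement (2) is Dugundji's extension theorem \cite{Dug51} for the normed spaces $\ell^2(\kappa)$ and $\ell^2_f(\kappa)$.
For (3), let $h$ be a homeomorphism as in Theorem~\ref{thm:main}, and define the mean of $V_1,\dots,V_k$ with weights $w_1,\dots,w_k$ to be $h^{-1}\bigl(\sum_iw_ih(V_i)\bigr)$.
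\end{proof}

\subsection{Indecomposability in Families}

Let $n\geq2$.
We will link two summands of a module at two places, by links that can be switched off separately.
Going around the resulting loop rescales one summand against the other.

If $\kk\neq\mathbb F_2$, let $K=\kk$, and otherwise let $K=\mathbb F_4$.
Fix $\lambda\in K\setminus\{0,1\}$, so that $K=\kk[\lambda]$.
In the $\kk$-vector space $E=K^2\oplus\kk$ consider the subspaces
\[
E_0=K(1,0),\quad E_1=K(0,1),\quad E_2=K(1,1),\quad E_3=K(1,\lambda),\quad E_4=\kk .
\]
A $\kk$-linear map that preserves $E_0,E_1,E_2,E_4$ acts on both factors of $K^2$ by the same map $\alpha$.
It also preserves $E_3$ if and only if $\alpha$ commutes with $\lambda$.
So the maps preserving all five subspaces form the algebra $K\times\kk$, acting on the two summands of $E$.

Put $p_i=(i,4-i,0,\dots,0)$, and let $M$ be the submodule of the constant module $E$ generated by the subspaces $E_i$ at the points $p_i$.
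Let $e=(1,\lambda)\in E_3$ and $e'=1\in E_4$.
For $\mu\in\{1,\lambda\}$ and $a,b\geq0$ with $a+b\leq1/20$, let $V_\mu(a,b)$ be generated by $M$ together with
\[
e+e'\ \text{ at }\ q=(4-2a,\,1-a,\,0,\dots,0),\qquad \mu e+e'\ \text{ at }\ q'=(4-b,\,1-2b,\,0,\dots,0).
\]
These modules are finitely presented.
The identity of $E$ defines a $2\max(|a-a'|,|b-b'|)$-interleaving between $V_\mu(a,b)$ and $V_\mu(a',b')$.

A generator placed at $(4,1,0,\dots,0)$ already belongs to $M$.
Hence $V_\mu(0,0)=M$ and $V_1(a,0)=V_\lambda(a,0)$, and $(\lambda,1)\in K\times\kk$ is an isomorphism $V_1(0,b)\to V_\lambda(0,b)$.
Glue the two parameter triangles along their sides $a=0$ and $b=0$.
The result is a disc $D$ with centre $(0,0)$, and the modules $V_\mu(a,b)$ define a continuous map $f:D\to\fp_n$ with values within $1/10$ of $M$.

\begin{definition}
A module $V$ is \emph{$\eta$-rigid} if every morphism $V\to V[\eta]$ acts on $V_\infty$ by a scalar in $\kk$.
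It is \emph{rigid} if it is $\eta$-rigid for some $\eta>0$.
\end{definition}

An $\eta$-rigid module is $\eta'$-rigid for $\eta'\leq\eta$.
If $V$ is $\eta$-rigid and $W$ is $\sigma$-interleaved with $V$, where $2\sigma<\eta$, then conjugating by the interleaving shows that $W$ is $(\eta-2\sigma)$-rigid.
Consequently, a compact set of rigid modules is $\eta$-rigid for a common $\eta>0$.

\begin{lemma}\label{lem:loop}
For $(a,b)\neq(0,0)$, the module $V=V_\mu(a,b)$ is rigid and indecomposable.
\end{lemma}

\begin{proof}
For small $\eta$ we have $V(x+\eta)=V(x)$ at $x=p_0,\dots,p_4,q,q'$.
So the endomorphism of $E$ induced by a morphism $V\to V[\eta]$ preserves these seven subspaces.
Since $V(p_i)=E_i$, it is of the form $(\alpha,\beta)\in K\times\kk$.
If $a\geq b$, then $V(q)$ is the $\kk$-line through $e+e'$.
If $b\geq a$, then $V(q')$ is the $\kk$-line through $\mu e+e'$.
In both cases $\alpha=\beta$, so $V$ is rigid.
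As $V$ is a submodule of the constant module $E$, all its endomorphisms, ordinary or observable, are scalars.
\end{proof}

\begin{lemma}\label{lem:rigid}
Every indecomposable $V\in\cfp_n$ with $d(V,M)<1/4$ is rigid.
\end{lemma}

\begin{proof}
Identify $V_\infty$ with $E$ by a $(1/4)$-interleaving.
For $0<\eta<1/2$ put $H_\eta=\Hom(V,V[\eta])$, and let $A_\eta$ be its image in $\operatorname{End}_\kk(E)$.
An element of $H_\eta$ gives a morphism $M\to M[\eta+1/2]$, and $M(p_i+\eta+1/2)=E_i$.
Hence $A_\eta\subseteq K\times\kk$.
These subspaces decrease as $\eta$ decreases, so they equal a fixed subspace $A$ for all small $\eta$.

For $\eta'<\eta$ the map $H_{\eta'}\to H_\eta$ has finite rank.
Indeed, let $W$ be finitely presented and $\sigma$-interleaved with $V$, where $4\sigma\leq\eta-\eta'$.
Then the map factors through the finite-dimensional space $\Hom(W,W[\eta'+2\sigma])$.

Fix $\alpha\in A$.
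Its preimages in the spaces $H_{1/j}$ form a tower of nonempty affine spaces whose transition maps have finite-dimensional images.
These images stabilize, so the tower has a nonempty limit.
The endomorphism ring of $V$ in the observable category is $\lim_jH_{1/j}$, so $A$ is the image of this ring.
By (P1) the ring is local.
Therefore $A$ is a local subalgebra of $K\times\kk$, and hence a field.
Its projection to the factor $\kk$ is then injective, so $A$ consists of the scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
By Lemma~\ref{lem:loop} and compactness, there is $0<\varepsilon\leq1/10$ such that $f(z)$ is $4\varepsilon$-rigid for all $z\in\partial D$.
Let $g$ be a continuous family of modules over $D$ with $d(f(z),g(z))<\varepsilon$ for all $z$.

For $0<\sigma\leq\varepsilon$, take a triangulation of $D$ that has the two gluing points of $\partial D$ among its vertices.
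Take it so fine that along each edge the values of $g$ are $\sigma$-interleaved, and that along each boundary edge the interleaving of the values of $f$ given by the identity of $E$ has shift at most $\sigma$.
Choose a $\sigma$-interleaving for $g$ on each edge.
This assigns to each oriented edge $zz'$ an isomorphism $g(z)_\infty\to g(z')_\infty$, and reversing the edge inverts it.
We claim that in both cases of the theorem the choices can be made so that
\begin{equation}\label{eq:flat}
\text{the composite around every triangle is a scalar.}
\end{equation}

In case (1), suppose that all $g(z)$ are indecomposable.
They lie within $1/5$ of $M$, so they are rigid by Lemma~\ref{lem:rigid}.
By compactness they are $3\sigma$-rigid for small $\sigma$, which gives \eqref{eq:flat}.
In case (2), suppose that $g(z)=H_i(F_z)$.
Use the interleavings induced by inclusions of sublevel sets.
They all induce the identity of $H_i(Y)=g(z)_\infty$, which again gives \eqref{eq:flat}.

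Since $D$ is simply connected, \eqref{eq:flat} implies that the composite for $g$ around $\partial D$ is a scalar.
Now choose an $\varepsilon$-interleaving between $f(z)$ and $g(z)$ at each boundary vertex.
For a boundary edge $zz'$, the cycle
\[
f(z)\to g(z)\to g(z')\to f(z')\to f(z)
\]
has total shift at most $2\varepsilon+2\sigma\leq4\varepsilon$, so it acts on $f(z)_\infty$ by a scalar.
It follows that the composite for $f$ around $\partial D$ is a scalar as well.

By construction, however, that composite is $(\lambda,1)$ or its inverse.
This is not a scalar, because $\lambda\neq1$.
The contradiction proves both statements.
\end{proof}

\subsection{Modules Outside the Closure}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
First let $n=1$, so that $d$ is the bottleneck distance between persistence diagrams \cite{CSGO16}.
Identify the plane with $\mathbb C$.
For $j\geq1$, let $B_j$ be the diagram consisting of $j$ equally spaced points on the unit circle with centre $o_j=(10j,10j+10)$.
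The union $B$ of all the $B_j$ is the diagram of a q-tame module.
Rotating $B_j$ about $o_j$ through the angle $2\pi/j$ defines a loop $\gamma_j$ based at $B$, of diameter at most $2\pi/j$.

A diagram $B'$ with $d(B,B')<1/4$ has exactly $j$ points $z_1,\dots,z_j$ within Euclidean distance $2$ of $o_j$.
They lie in the annulus $1/2\leq|z-o_j|\leq3/2$, and they vary continuously with $B'$ as an unordered tuple.
So
\[
w_j(B')=\prod_{i=1}^j\frac{z_i-o_j}{|z_i-o_j|}
\]
is a continuous map from the open ball of radius $1/4$ about $B$ to the circle.
The loop $w_j\circ\gamma_j$ has degree one for all large $j$.
Thus there are arbitrarily small loops at $B$ that are not null-homotopic in this ball, and $\M_1$ is not locally simply connected.

Apply the same argument to $B_j$ alone, together with $r$ infinite bars.
It gives loops in $\cfp_1^r$, with diameters tending to zero, that are not null-homotopic within distance $1/4$ of their base points.
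Balls in a Hilbert space are convex, so this rules out a homeomorphism that is uniformly continuous in both directions.

For general $n$, let $\iota:\R\to\R^n$ be the diagonal.
The maps $\iota$ and $m$ are monotone and commute with shifts, and $m\circ\iota=\mathrm{id}$.
So $m^*:\M_1\to\M_n$ and $\iota^*:\M_n\to\M_1$ are $1$-Lipschitz, and $\iota^*m^*=\mathrm{id}$.
Both preserve rank and finite presentability.
Hence $m^*$ carries the loops above to loops with the same properties.
\end{proof}

\begin{thebibliography}{CSGO16}

\bibitem[AG78]{AG78}
D.~F. Addis and J.~H. Gresham, \emph{A class of infinite-dimensional spaces. Part I: Dimension theory and Alexandroff's problem}, Fund. Math. 101 (1978), 195--205.

\bibitem[BGS26]{BGS26}
U.~Bauer, C.~Gusel, and L.~Scoccola, \emph{A metrically complete and Krull--Schmidt space of multiparameter persistence modules}, arXiv:2603.12049 (2026).

\bibitem[BS25]{BS25}
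U.~Bauer and L.~Scoccola, \emph{Multi-parameter persistence modules are generically indecomposable}, Int. Math. Res. Not. (2025), arXiv:2211.15306.

\bibitem[BSN17]{BSN17}
P.~Bubenik, V.~de Silva, and V.~Nanda, \emph{Higher interpolation and extension for persistence modules}, SIAM J. Appl. Algebra Geom. 1 (2017), 272--284.

\bibitem[BV18]{BV18}
P.~Bubenik and T.~Vergili, \emph{Topological spaces of persistence modules and their properties}, J. Appl. Comput. Topol. 2 (2018), 233--269.

\bibitem[CZ09]{CZ09}
G.~Carlsson and A.~Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. 42 (2009), 71--93.

\bibitem[CEF13]{CEF13}
A.~Cerri, M.~Ethier, and P.~Frosini, \emph{A study of monodromy in the computation of multidimensional persistence}, in: Discrete Geometry for Computer Imagery, Springer, 2013.

\bibitem[CCS16]{CCS16}
F.~Chazal, W.~Crawley-Boevey, and V.~de Silva, \emph{The observable structure of persistence modules}, Homology Homotopy Appl. 18 (2016), 247--265.

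\bibitem[CSGO16]{CSGO16}
F.~Chazal, V.~de Silva, M.~Glisse, and S.~Oudot, \emph{The Structure and Stability of Persistence Modules}, Springer, 2016.

\bibitem[CN85]{CN85}
D.~Curtis and Nguyen To Nhu, \emph{Hyperspaces of finite subsets which are homeomorphic to $\aleph_0$-dimensional linear metric spaces}, Topology Appl. 19 (1985), 251--260.

\bibitem[Dug51]{Dug51}
J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

\bibitem[Gre80]{Gre80}
J.~H. Gresham, \emph{A class of infinite-dimensional spaces. Part II: An extension theorem and the theory of retracts}, Fund. Math. 107 (1980), 237--245.

\bibitem[Han51]{Han51}
O.~Hanner, \emph{Some theorems on absolute neighborhood retracts}, Ark. Mat. 1 (1951), 389--408.

\bibitem[Hav73]{Hav73}
W.~E. Haver, \emph{Locally contractible spaces that are absolute neighborhood retracts}, Proc. Amer. Math. Soc. 40 (1973), 280--284.

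\bibitem[Les15]{Les15}
M.~Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. 15 (2015), 613--650.

\bibitem[Sak13]{Sak13}
K.~Sakai, \emph{Geometric Aspects of General Topology}, Springer, 2013.

\bibitem[Tor81]{Tor81}
H.~Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262.

\bibitem[Tor85]{Tor85}
H.~Toru\'nczyk, \emph{A correction of two papers concerning Hilbert manifolds}, Fund. Math. 125 (1985), 89--93.

\bibitem[Wes70]{Wes70}
J.~E. West, \emph{The ambient homeomorphy of an incomplete subspace of infinite-dimensional Hilbert spaces}, Pacific J. Math. 34 (1970), 257--267.

\bibitem[ZSK19]{ZSK19}
M.~Zarichnyi, A.~Savchenko, and V.~Kiosak, \emph{Strong topology on the set of persistence diagrams}, AIP Conf. Proc. 2164 (2019).

\end{thebibliography}

\end{document}
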